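\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\sech}{\operatorname{sech}}

\title{Scattering and Blow-up for an Energy Critical Wave Equation\\ With a General Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
 \partial_t^2u-\Delta u=\phi(x)|u|^{4/(d-2)}u,\qquad x\in\R^d,\quad 3\le d\le5,
\]
with non-radial data in $\dot H^1\times L^2$. For an arbitrary bounded measurable $\phi$ we prove that every solution with a pre-compact trajectory is stationary. This allows us to remove the conditions on $x\cdot\nabla\phi$ from Shen's scattering theorems. It is enough that $\phi$ be continuous with a finite limit at infinity, or more generally bounded with vanishing mean oscillation, and $\phi$ may change sign. If $\phi\le0$, all solutions scatter. If $\phi\le1$ and $\phi\not\equiv1$, the dichotomy between scattering and blow-up holds up to and including the energy of the ground state. This range is optimal when $\operatorname{ess\,sup}\phi=1$.
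\end{abstract}

\section{Introduction}

Let $3\le d\le5$, $p=\frac{d+2}{d-2}$ and $2^*=p+1$. This paper concerns the Cauchy problem
\[
 \left\{\begin{array}{ll}\partial_t^2u-\Delta u=\phi(x)|u|^{p-1}u,&(t,x)\in\R\times\R^d;\\
 (u,\partial_tu)|_{t=0}=(u_0,u_1)\in\dot H^1\times L^2(\R^d).&\end{array}\right.\qquad\hbox{(CP1)}
\]
All functions are real and $\phi\in L^\infty(\R^d)$. The sign of the nonlinearity is part of $\phi$. The conserved energy is
\[
 E_\phi(u_0,u_1)=\int_{\R^d}\Big(\frac12|\nabla u_0|^2+\frac12|u_1|^2-\frac{\phi}{2^*}|u_0|^{2^*}\Big)dx .
\]

\subsection{Background}

\paragraph{Constant coefficients} For $\phi\equiv-1$ all solutions are global and scatter \cite{Gr,SS,BS,BG,Na}. For $\phi\equiv1$ there is the ground state
\[
 W(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}2},\qquad E_*:=E_1(W,0)=\frac1d\|\nabla W\|_{L^2}^2 .
\]
Kenig and Merle \cite{KM} showed that a solution with energy less than $E_*$ scatters if $\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}$ and blows up if the opposite inequality holds. At the energy $E_*$ this dichotomy has exceptions, found by Duyckaerts and Merle \cite{DM}.

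\paragraph{Shen's work} Shen \cite{Shen} treated $\phi=\pm k$, where $k\in C^1(\R^d;(0,1])$ tends to zero at infinity. He proved scattering for $\phi=-k$ under the first of the conditions
\begin{equation}\label{old}
 k-\frac{d-2}{2(d-1)}\,x\cdot\nabla k>0,\qquad\qquad 2^*(1-k)+x\cdot\nabla k\ge0 .
\end{equation}
Under the second he proved the Kenig--Merle dichotomy for $\phi=k$ and $E_\phi<E_*$. These conditions give a sign in a Morawetz or virial identity, and they are restrictive. For example, the second fails, wherever the origin is placed, if $k$ takes the value $1$ at two points. Remark 1.5 of \cite{Shen} raises the possibility that \eqref{old} is unnecessary and observes that a rigidity theorem is the missing step.

\paragraph{Solutions with a compact trajectory} For $\phi\equiv1$, solutions that are compact modulo translations and dilations were shown to be traveling waves by Duyckaerts, Kenig and Merle \cite{DKM2} under a nondegeneracy assumption. Chen, Holmer and Shen \cite{CHS} recently removed that assumption for $d=3$. Their result contains the case $d=3$, $\phi\equiv1$ of Theorem \ref{rigid} below. Both works rely on the structure of the constant-coefficient equation. Outside an obstacle, Lafontaine and Laurent \cite{LL} reduce scattering to the absence of compact solutions, which they verify for certain pairs of convex obstacles by a multiplier argument. We know of no earlier rigidity theorem for a general $\phi$.

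\subsection{Main Results}

Let $\phi_B$ be the mean of $\phi$ on a ball $B$. For scattering we assume that
\begin{equation}\label{V}
 \phi\in L^\infty,\qquad \frac1{|B|}\int_B|\phi-\phi_B|\,dx\to0\quad\hbox{for }B=B(x_0,\lambda)\hbox{ as }|x_0|+\lambda+\lambda^{-1}\to\infty .
\end{equation}
Every continuous function with a finite limit at infinity satisfies \eqref{V}. In particular, so does every coefficient considered in \cite{Shen}.

\paragraph{Defocusing Case}
\begin{theorem}\label{defoc}
If $\phi\le0$ satisfies \eqref{V}, then every solution to (CP1) is global and scatters in both time directions. Its $L^pL^{2p}(\R\times\R^d)$ norm is bounded in terms of $\phi$ and the energy.
\end{theorem}

\paragraph{Focusing and Sign-changing Cases} If $\phi$ is positive on a set of positive measure, multiplying $u$ by a constant normalizes $\operatorname{ess\,sup}\phi$ to $1$.

\begin{theorem}\label{foc}
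Let $\phi$ satisfy \eqref{V}, with $\phi\le1$ and $\phi\not\equiv1$. Assume $E_\phi(u_0,u_1)\le E_*$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}$, and the solution is global and scatters in both time directions.
\item[(ii)] $\|\nabla u_0\|_{L^2}>\|\nabla W\|_{L^2}$, and the solution blows up in finite time in both time directions.
\end{itemize}
For each $E<E_*$, the solutions in (i) with energy at most $E$ are uniformly bounded in $L^pL^{2p}(\R\times\R^d)$. The blow-up in (ii) holds with $\phi\in L^\infty$ in place of \eqref{V}.
\end{theorem}

\paragraph{Rigidity} The scattering statements rest on the next theorem, which has no assumption on the sign, regularity or decay of $\phi$, or on the size of the solution.

\begin{theorem}\label{rigid}
Let $\phi\in L^\infty(\R^d)$ and let $u$ be a solution to (CP1) with maximal lifespan $I$. If $\{(u(t),\partial_tu(t)):t\in I\}$ is pre-compact in $\dot H^1\times L^2$, then $I=\R$ and $u$ is independent of $t$.
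\end{theorem}

\begin{remark}
If $\operatorname{ess\,sup}\phi=1$, Theorem \ref{foc} is false with $E_*+\eps$ in place of $E_*$, for every $\eps>0$. Indeed, concentrating $W$ at a Lebesgue point where $\phi$ is close to $1$ gives a ground state $\widetilde W$ with $E_\phi(\widetilde W,0)<E_*+\eps/2$. Take $u_0=\widetilde W$ and a small $u_1$ with $\int u_1\widetilde W^p>0$. Then $\int\nabla u(t)\cdot\nabla\widetilde W=\int u(t)\widetilde W^p$ has a positive derivative at $t=0$, so $\|\nabla u(t)\|_{L^2}>\|\nabla W\|_{L^2}$ at some $t>0$. This persists for the data $((1-\eta)\widetilde W,u_1)$ with small $\eta>0$. That solution would fall under both (i) and (ii).
\end{remark}

\begin{remark}
We do not know whether scattering holds for every bounded $\phi\le1$ in case (i), for instance for periodic $\phi$. Without \eqref{V} a minimal non-scattering solution might travel or change its scale, and Theorem \ref{rigid} does not cover such solutions.
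\end{remark}

\subsection{Idea of the proof}

\paragraph{Rigidity} The only symmetry we use is time translation. For a compact solution, $w=u(\cdot+h)-u$ solves a linear wave equation with a potential, does not radiate, and has zero time average. We prove that the only obstructions to fast spatial decay of a non-radiating wave are static multipoles. The zero average removes them, so $w$ vanishes to infinite order at infinity. A Carleman estimate then gives $w=0$.

The plan of proving infinite-order vanishing and then applying unique continuation was used by Alexakis and Schlue \cite{AS} for time-periodic vacuum spacetimes. Our Carleman estimate is a variant of those in \cite{ASS,ASh}. The main work here is to obtain the decay from compactness in the energy space alone. For this we combine the scaling method of Simon \cite{Si} with propagation of compactness as in \cite{BLR}. The gain of time regularity on a compact invariant set is in the spirit of Hale and Raugel \cite{HR}.

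\paragraph{Compactness and the threshold} The critical element is constructed as in \cite{KM,Shen}. At the energy $E_*$ it could approach a concentrating or escaping ground state. We exclude this by a modulation analysis modeled on \cite{DM}. Threshold scattering in the absence of a ground state is known for Schr\"odinger equations with repulsive potentials \cite{MMZ,MSYZ}. For blow-up we use Levine's convexity argument \cite{Le}, in the localized form of \cite{KM,Shen}, and a one-pass argument of the type used by Krieger, Nakanishi and Schlag \cite{KNS}.

\subsection{Structure of this Paper}

Section 2 contains the local theory and the analysis near the ground states. Sections 3 and 4 produce a critical element. Section 5 proves Theorem \ref{rigid}, using only Sections 2.1 and 2.2, and deduces scattering. Section 6 proves blow-up, and Section 7 gives an application to $\Hm^3$.

\section{Preliminary Results}

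\subsection{Notations}

We write $\Box=\partial_t^2-\Delta$, $f(u)=|u|^{p-1}u$, $\vec u=(u,\partial_tu)$ and $H=\dot H^1\times L^2$. For $\Omega\subset\R^d$ let
\[
 \|(q_0,q_1)\|_{H(\Omega)}^2=\int_\Omega\big(|\nabla q_0|^2+|x|^{-2}q_0^2+q_1^2\big)dx .
\]
By Hardy's inequality this is $\lesssim\|(q_0,q_1)\|_H^2$. For a space-time set $\Gamma$ we put $\|u\|_{Y(\Gamma)}=\|1_\Gamma u\|_{L^p_tL^{2p}_x}$, and $Y(I)=Y(I\times\R^d)$ for a time interval $I$. The exterior cones are
\[
 \Gamma(t_0,R)=\{(t,x):|x|>R+|t-t_0|\}.
\]
We set $g_{\lambda,x_0}(x)=\lambda^{-\frac{d-2}2}g(\frac{x-x_0}\lambda)$, and say that $(\lambda_n,x_n)$ \emph{diverges} if $|x_n|+\lambda_n+\lambda_n^{-1}\to\infty$. The function $\chi$ is a smooth radial cut-off with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\subsection{Local Theory}

The Strichartz estimates \cite{GV,KT} state that, for $t_0\in I$,
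\begin{equation}\label{str}
 \sup_{t\in I}\|\vec w(t)\|_H+\|w\|_{Y(I)}\lesssim\|\vec w(t_0)\|_H+\|\Box w\|_{L^1L^2(I\times\R^d)} .
\end{equation}
For $d=4$ the $L^2L^8$ norm may be added on the left. Extending the data and using finite speed of propagation, we get for $R\ge0$
\begin{equation}\label{strext}
 \|w\|_{Y(\Gamma(t_0,R))}\lesssim\|\vec w(t_0)\|_{H(|x|>R)}+\|\Box w\|_{L^1L^2(\Gamma(t_0,R))} .
\end{equation}
A solution satisfies $\vec u\in C(I;H)$ and $u\in Y(J)$ for all compact $J\subset I$. The following facts are standard (see \cite[Section 2.2]{Shen}), and their proofs use only the boundedness of $\phi$.
\begin{itemize}
\item[(L1)] There is a unique maximal solution, with lifespan $(-T_-,T_+)$, and its energy is conserved. We have $\|u\|_{Y([0,T_+))}<\infty$ if and only if $u$ \emph{scatters forward}, which means that $T_+=\infty$ and $\|\vec u(t)-\vec v(t)\|_H\to0$ for some free wave $v$.
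\item[(L2)] Small data give global solutions whose norms in \eqref{str} are $\lesssim\|\vec u(0)\|_H$. If $\Omega$ is $\{|x|>R\}$ or $\{R<|x|<8R\}$ and $\|\vec u(t_0)\|_{H(\Omega)}$ is small, then on the domain of determinacy of $\Omega$ the solution agrees with a global solution of size $\lesssim\|\vec u(t_0)\|_{H(\Omega)}$.
\item[(L3)] Let $\|\tilde u\|_{Y(I)}\le M$ and $0\in I$. Suppose that $\|\Box\tilde u-\phi f(\tilde u)\|_{L^1L^2}$ and the $Y(I)$ norm of the free wave with data $\vec u(0)-\vec{\tilde u}(0)$ are at most $\eps\le\eps_0(M)$. Then $u$ exists on $I$ and $\|u-\tilde u\|_{Y(I)}\le C(M)\eps$. In particular the flow is continuous into $C(J;H)\cap Y(J)$ for compact $J$.
\item[(L4)] Data in a compact subset of $H$ have a common time of existence. So if $\{\vec u(t):0\le t<T_+\}$ is pre-compact, then $T_+=\infty$ and the $\omega$-limit set is compact and invariant in both time directions.
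\end{itemize}

\subsection{Ground States and the Energy Trapping}

From here to the end of Section 4 we assume $\phi\le1$ and $\phi\not\equiv1$. Let $\cW=\{(\pm W_{\lambda,x_0},0)\}$, a closed subset of $H$. For $q=(q_0,q_1)\in H$ put
\[
 \mu(q)=\operatorname{dist}_H(q,\cW),\qquad\delta(q)=\big|\,\|\nabla q_0\|_{L^2}^2-\|\nabla W\|_{L^2}^2\big| .
\]
Since $W>0$, we have $E_\phi>E_*$ on $\cW$. Consequently,
\begin{equation}\label{div}
 \hbox{if }E_\phi(q_n)\le E_*\hbox{ and }q_n\mp(W_{\lambda_n,x_n},0)\to0\hbox{ in }H,\hbox{ then }(\lambda_n,x_n)\hbox{ diverges.}
\end{equation}

\begin{lemma}\label{var}
(a) If $\|\nabla q_0\|_{L^2}\le\|\nabla W\|_{L^2}$ and $\psi\le1$ is bounded, then $E_\psi(q)\ge\frac1d\|q\|_H^2$.

(b) If $E_\phi(q)\le E_*$, then $\delta(q)\gtrsim\min(1,\mu(q))>0$.
\end{lemma}
\begin{proof}
Let $C_d$ be the sharp Sobolev constant, $z=\|\nabla q_0\|_{L^2}^2$, $z_*=\|\nabla W\|_{L^2}^2$ and $e(z)=\frac z2-\frac1{2^*}C_d^{2^*}z^{2^*/2}$. Then
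\[
 E_\psi(q)\ge E_1(q)=\frac12\|q_1\|_{L^2}^2+e(z)+\frac1{2^*}\Big(C_d^{2^*}z^{2^*/2}-\|q_0\|_{L^{2^*}}^{2^*}\Big).
\]
For $z\le z_*$ we have $e(z)\ge z/d$, which gives (a).

Also $e(z_*)=E_*$ and $e'(z_*)=0$. So in (b), if $\delta$ is small, both $\|q_1\|_{L^2}^2$ and the last bracket are $O(\delta^2)$. The Bianchi--Egnell inequality \cite{BE} bounds the squared $\dot H^1$ distance from $q_0$ to the set $\{cW_{\lambda,x_0}\}$ by a constant times $\|\nabla q_0\|_{L^2}^2-C_d^{-2}\|q_0\|_{L^{2^*}}^2$. Thus $q_0=cW_{\lambda,x_0}+O(\delta)$ with $|c|=1+O(\delta)$, and $\mu\lesssim\delta$. Finally $\mu>0$ because $q\notin\cW$.
\end{proof}

By (b), equality of the two gradient norms is impossible in Theorem \ref{foc}, and the sets
\[
 \cK^\pm=\big\{q:E_\phi(q)\le E_*,\ \pm(\|\nabla q_0\|_{L^2}-\|\nabla W\|_{L^2})>0\big\}
\]
are invariant under the flow. By (a), $\|q\|_H\le\|\nabla W\|_{L^2}$ on $\cK^-$.

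\subsection{Known Results with a Constant Coefficient}

\begin{theorem}\label{const}
Let $u$ solve $\Box u=cf(u)$ with a constant $c\le1$. Assume $E_c(\vec u(0))\le E_*$ and $\|\nabla u(0)\|_{L^2}\le\|\nabla W\|_{L^2}$. If $c<1$ or $E_c(\vec u(0))<E_*$, then $u$ scatters in both directions. Otherwise $u$ scatters in at least one direction, or $\vec u(0)\in\cW$.
\end{theorem}
For $c<0$ this is the defocusing theory quoted above, and $c=0$ is trivial. For $c>0$ the first assertion is \cite{KM} applied to $c^{1/(p-1)}u$. The second is contained in \cite[Theorems 1 and 2]{DM}.

\subsection{Dynamics near the Ground States}

\begin{lemma}\label{mod}
For every sufficiently small $\delta_0>0$ the following holds. Let $u$ be a solution with $E_\phi\le E_*$ such that $\mu(t):=\mu(\vec u(t))\le\delta_0$ on $J=[t_1,t_2]$. Then there are a sign and $C^1$ parameters $\lambda(t),x(t)$, determined by $\vec u(t)$, with $\|\vec u(t)\mp(W_{\lambda(t),x(t)},0)\|_H\simeq\mu(t)$. Moreover:
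\begin{itemize}
\item[(a)] $\lambda(t)\simeq\lambda(t_1)$ and $|x(t)-x(t_1)|\lesssim\lambda(t_1)$ on $J$.
\item[(b)] If $\mu=\delta_0$ at one endpoint of $J$ and $\mu\ll\delta_0$ at the other, then $\int_J\mu\,dt\gtrsim\delta_0\lambda(t_1)$.
\end{itemize}
The constants do not depend on $u$ or $J$.
\end{lemma}
\begin{proof}
The operator $L=-\Delta-pW^{p-1}$ has exactly one negative eigenvalue $-e_0^2$. It is simple and has a normalized Schwartz eigenfunction $\Psi$. The kernel of $L$ in $\dot H^1$ is spanned by $\Lambda W$ and the $\partial_jW$, where $\Lambda=\frac{d-2}2+x\cdot\nabla$ (see \cite{DM,KNS}). Fix $\zeta_0,\dots,\zeta_d\in C_c^\infty$ dual to this basis. The form $\langle Lg,g\rangle+2e_0^2(\int g\Psi)^2$ is nonnegative, vanishes only on the kernel, and is a compact perturbation of $\|\nabla g\|_{L^2}^2$. It is therefore coercive on the subspace where $\int g\zeta_j=0$ for all $j$.

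Take the sign $+$. The implicit function theorem gives $C^1$ parameters such that
\[
 u=(W+g)_{\lambda,x},\qquad u_t=\lambda^{-1}v_{\lambda,x},\qquad\int g\zeta_j=0,\qquad\|(g,v)\|_H\simeq\mu .
\]
Let $\alpha=\int g\Psi$, $\beta=\int v\Psi$ and $\Pi=\int(1-\phi)|u|^{2^*}\ge0$. Expanding the energy,
\[
 0\ge E_\phi-E_*=\tfrac12\|v\|_{L^2}^2+\tfrac12\langle Lg,g\rangle+\tfrac1{2^*}\Pi+O(\mu^3).
\]
Hence $\mu^2+\Pi\lesssim\alpha^2\lesssim\mu^2$. As $\mu>0$, the sign of $\alpha$ is constant on $J$. With $\tilde\phi=\phi(x(t)+\lambda(t)\,\cdot)$, the equation reads
\begin{align*}
 \lambda\partial_tg&=v+(\lambda'\Lambda+x'\cdot\nabla)(W+g),\\
 \lambda\partial_tv&=-Lg+O(W^{p-2}g^2+|g|^p)-(1-\tilde\phi)f(W+g)+\big(\lambda'(\Lambda+1)+x'\cdot\nabla\big)v .
\end{align*}
Testing the first line against the $\zeta_j$ and then $\Psi$ gives $|\lambda'|+|x'|+\lambda|\alpha'|\lesssim\mu$. Testing the second against $\Psi$ and using H\"older's inequality gives
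\[
 \lambda\beta'=e_0^2\alpha+O\big(\mu^2+\Pi^{\frac p{p+1}}\big)=e_0^2\alpha+O\big(\mu^{\frac{2p}{p+1}}\big).
\]
Since $\frac{2p}{p+1}>1$, we get $\operatorname{sgn}(\alpha)\beta'\gtrsim\mu/\lambda$, and so $\int_J\mu/\lambda\,dt\lesssim\sup_J|\beta|\lesssim\delta_0$. Together with $|\lambda'|+|x'|\lesssim\mu$ this proves (a). Part (b) follows from (a) and
\[
 \delta_0\lesssim|\alpha(t_2)-\alpha(t_1)|\lesssim\int_J\mu/\lambda\,dt .\qedhere
\]
\end{proof}

\section{Profile Decomposition}

In this section and the next, $\phi$ also satisfies \eqref{V}. We follow \cite[Section 3]{Shen}, except that expanding and traveling profiles now solve nonlinear equations.

\subsection{Linear Profiles}

Let $q_n$ be bounded in $H$. By \cite{BG,Bu}, after passing to a subsequence there are free waves $V^j$ and parameters $(\lambda_{j,n},x_{j,n},t_{j,n})$ with the following properties. For $j\ne k$,
\[
 \frac{\lambda_{j,n}}{\lambda_{k,n}}+\frac{\lambda_{k,n}}{\lambda_{j,n}}+\frac{|x_{j,n}-x_{k,n}|+|t_{j,n}-t_{k,n}|}{\lambda_{j,n}}\to\infty .
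\]
Put $V^j_n(t)=\big(V^j(\frac{t-t_{j,n}}{\lambda_{j,n}})\big)_{\lambda_{j,n},x_{j,n}}$. The free waves $w_n^J$ defined by $q_n=\sum_{j\le J}\vec V_n^j(0)+\vec w_n^J(0)$ satisfy
\begin{gather*}
 \lim_{J\to\infty}\limsup_{n\to\infty}\big(\|w_n^J\|_{Y(\R)}+\|w_n^J\|_{L^\infty L^{2^*}}\big)=0,\\
 \|q_n\|_H^2=\sum_{j\le J}\|\vec V^j\|_H^2+\|\vec w_n^J\|_H^2+o_n(1).
\end{gather*}
We may assume that $\|q_n\|_H$ converges and that $-t_{j,n}/\lambda_{j,n}\to t_j\in[-\infty,\infty]$. We may also assume that each sequence $(\lambda_{j,n},x_{j,n})$ either equals $(1,0)$ or diverges.

In the first case let $\phi_j=\phi$. In the second, \eqref{V} shows that the mean oscillation of $\phi(x_{j,n}+\lambda_{j,n}\,\cdot)$ on each ball $B(0,R)$ tends to zero. A subsequence therefore converges to a constant $\phi_j\le1$. After a diagonal extraction we have, for all $j$,
\begin{equation}\label{ae}
 \phi(x_{j,n}+\lambda_{j,n}\,\cdot)\to\phi_j\quad\hbox{almost everywhere.}
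\end{equation}

\subsection{Nonlinear Profiles}

Let $U^j$ be the maximal solution of $\Box U=\phi_jf(U)$ with $\|\vec U^j(t)-\vec V^j(t)\|_H\to0$ as $t\to t_j$. If $t_j=\pm\infty$, then $U^j$ scatters in that direction. Let $E^j=E_{\phi_j}(\vec U^j)$, and define $U_n^j$ in the same way as $V_n^j$.

\begin{lemma}\label{dec}
If $q_n\in\cK^-$ and $E_\phi(q_n)\to E$, then $E^j\ge\frac1d\|\vec V^j\|_H^2$ and
\[
 E=\sum_jE^j+\frac12\lim_{J\to\infty}\lim_{n\to\infty}\|\vec w_n^J\|_H^2 .
\]
\end{lemma}
\begin{proof}
Free waves tend to zero in $L^{2^*}$ as $|t|\to\infty$. With \eqref{ae} and dominated convergence, this shows that $E_\phi(\vec V_n^j(0))\to E^j$, whether or not $t_j$ is finite. Since $\|\vec V^j\|_H\le\|\nabla W\|_{L^2}$, Lemma \ref{var}(a) gives the lower bound.

Orthogonality gives $\|V_n^j(0)V_n^k(0)\|_{L^{2^*/2}}\to0$ for $j\ne k$. So the potential energy of $\sum_{j\le J}V_n^j(0)$ is asymptotically the sum of the potential energies. The remainder is negligible in $L^{2^*}$ as $J\to\infty$. Combining this with the expansion of $\|q_n\|_H^2$ proves the identity.
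\end{proof}

\begin{lemma}\label{approx}
Let $u_n$ be the solution to (CP1) with data $q_n$.
\begin{itemize}
\item[(a)] If every $U^j$ scatters in both directions, then $\limsup_n\|u_n\|_{Y(\R)}<\infty$.
\item[(b)] If $V^j=0$ for $j\ge2$, $t_1>-\infty$, and $U^1$ scatters forward, then $\limsup_n\|u_n\|_{Y([0,\infty))}<\infty$. The analogue holds backward in time.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By (L2) and $p>2$ we have $M^p:=\sum_j\|U^j\|_{Y(\R)}^p<\infty$. Let $\tilde u_n=\sum_{j\le J}U_n^j$. Orthogonality gives $\|U_n^jU_n^k\|_{L^{p/2}L^p}\to0$ for $j\ne k$. Hence $f(\tilde u_n)-\sum_jf(U_n^j)\to0$ in $L^1L^2$, and $\limsup_n\|\tilde u_n\|_{Y(\R)}\le M$. By \eqref{ae},
\[
 \|\Box U_n^j-\phi f(U_n^j)\|_{L^1L^2}=\big\|\big(\phi_j-\phi(x_{j,n}+\lambda_{j,n}\,\cdot)\big)f(U^j)\big\|_{L^1L^2}\to0 .
\]
Also $q_n-\vec{\tilde u}_n(0)=\vec w_n^J(0)+o(1)$ in $H$. Now apply (L3) with $J$ large and then $n$ large. Part (b) is the same argument on $[0,\infty)$ with $\tilde u_n=U_n^1$.
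\end{proof}

\section{Compactness Procedure}

\begin{lemma}\label{PS}
Let $E\le E_*$, and assume that all solutions in $\cK^-$ with energy less than $E$ scatter in both directions. Let $q_n\in\cK^-$ satisfy $E_\phi(q_n)\to E$. Suppose that the $Y$ norms of the corresponding solutions tend to infinity on both the positive and the negative part of their lifespans. Then, along a subsequence, either $q_n$ converges in $H$, or $E=E_*$ and $\mu(q_n)\to0$.
\end{lemma}
\begin{proof}
Apply the decomposition of Section 3. If $E^j<E$, then $\|\vec V^j\|_H^2\le dE^j<\|\nabla W\|_{L^2}^2$. So $U^j$ scatters in both directions, by hypothesis if $\phi_j=\phi$ and by Theorem \ref{const} otherwise. Lemma \ref{approx}(a) shows that this cannot happen for all $j$.

By Lemma \ref{dec}, one profile, say the first, has energy $E$, the others vanish, and the remainder tends to zero in $H$. By Lemma \ref{approx}(b), $t_1$ is finite and $U^1$ scatters in neither direction. If $(\lambda_{1,n},x_{1,n})=(1,0)$, then $q_n\to\vec V^1(t_1)$. Otherwise $\phi_1$ is constant, and Theorem \ref{const} forces $E=E_*$ and $\vec V^1(t_1)\in\cW$. Then $\mu(q_n)\to0$.
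\end{proof}

\begin{proposition}\label{crit}
If some solution in $\cK^-$ fails to scatter in some direction, then there is a nonzero global solution in $\cK^-$ whose trajectory is pre-compact in $H$.
\end{proposition}
\begin{proof}
Let $E_0$ be the infimum of the energies of such non-scattering solutions. By (L2), $0<E_0\le E_*$. The infimum is attained. This is clear if $E_0=E_*$. If $E_0<E_*$, translate a minimizing sequence in time so that Lemma \ref{PS} applies. The limit of the data lies in $\cK^-$, and its solution does not scatter, by (L3).

Let $u$ be a minimizer. We may assume that it does not scatter forward. Then Lemma \ref{PS} applies to $\vec u(t_n)$ for every sequence $t_n\to T_+$.

Suppose that $\mu(t_n)\to0$ for one such sequence. Let $[s_n,t_n]$ be the largest subinterval of $[0,t_n]$ ending at $t_n$ on which $\mu\le\delta_0$. The parameters $(\lambda(t_n),x(t_n))$ diverge by \eqref{div}, and so do $(\lambda(s_n),x(s_n))$ by Lemma \ref{mod}(a). Thus $\vec u(s_n)$ is within $O(\delta_0)$ of a weakly null sequence of norm $\|\nabla W\|_{L^2}$, and it has no convergent subsequence. It follows that $s_n\to T_+$ and that $\mu(s_n)=\delta_0$ for large $n$. This contradicts Lemma \ref{PS} for $\vec u(s_n)$.

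So the first alternative of Lemma \ref{PS} always holds, and the forward trajectory of $u$ is pre-compact. By (L4), any $\omega$-limit point generates a global solution with a pre-compact trajectory. It has energy $E_0>0$, and it lies in $\cK^-$ by Lemma \ref{var}(b).
\end{proof}

\section{Rigidity}

In Sections 5.1--5.4 the coefficient $\phi$ is any element of $L^\infty$. Define
\begin{align*}
 A_w(R)&=\sup_t\|\vec w(t)\|_{H(|x|>R)},& a_w(R)&=\sup_t\|\vec w(t)\|_{H(R<|x|<2R)},\\
 B_w(R)&=\sup_{t_0}\|w\|_{Y(\Gamma(t_0,R))},& N_F(R)&=\sup_{t_0}\|F\|_{L^1L^2(\Gamma(t_0,R))},
\end{align*}
and $\bar a_w(R)=\sup_{R'\ge R}a_w(R')$. Replacing $w$ by $\lambda^{(d-2)/2}w(\lambda t,\lambda x)$ replaces $R$ by $\lambda R$ in $A_w$, $a_w$, $B_w$ and $N_{\Box w}$.

We call $w$ \emph{localized} if $\vec w:\R\to H$ is bounded and continuous, $\Box w\in L^1_{loc}L^2$, and $A_w(R)\to0$ as $R\to\infty$. Using cones with vertices at the times $t_0+jr/2$, one checks that
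\begin{equation}\label{cover}
 \{|x|>\max(r,|t-t_0|-\ell)\}\hbox{ is covered by }O(1+\ell/r)\hbox{ cones }\Gamma(t_j,r/2).
\end{equation}

\subsection{A Compactness Lemma}

\begin{lemma}\label{comp}
Let $w_n$ be localized and $F_n=\Box w_n$. Assume that for every $r>0$
\[
 \limsup_{n\to\infty}\bar a_{w_n}(r)<\infty,\qquad\lim_{n\to\infty}N_{F_n}(r)=0 .
\]
Then a subsequence converges in distributions on $\R\times(\R^d\setminus\{0\})$ to a function $Q(x)$ harmonic in $\R^d\setminus\{0\}$. Moreover $\vec w_n(0)\to(Q,0)$ in $H(r<|x|<r')$ for all $0<r<r'<\infty$.
\end{lemma}
\begin{proof}
By the equation and the Arzel\`a--Ascoli theorem, we may assume that $\vec w_n(t)\rightharpoonup\vec w(t)$ weakly in $H^1_{loc}\times L^2_{loc}(\R^d\setminus\{0\})$ for each $t$. The limit satisfies $\Box w=0$ for $x\ne0$, and it is bounded on each annulus in the energy norm, uniformly in $t$.

\emph{Step 1: $w$ is static.} Fix a spherical harmonic $\Theta$ and a Schwartz function $\theta(t)$ with $\hat\theta\in C_c^\infty(\R\setminus\{0\})$. Set
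\[
 g(t,r)=r^{\frac{d-1}2}\int_{\mathbb S^{d-1}}(\theta*_tw_n)(t,r\omega)\,\Theta(\omega)\,d\omega,
\]
and define $G$ from $F_n$ in the same way. For a constant $c$ depending on $\Theta$,
\begin{equation}\label{char}
 (\partial_t\pm\partial_r)(g_t\mp g_r)=G-cr^{-2}g .
\end{equation}
Because $\hat\theta$ is supported in a compact set away from $0$, we have $g=\theta_1*_tg_t$ for a Schwartz function $\theta_1$. So $g$, $g_r$ and each of their time derivatives are $O(A_{w_n}(R))$ in $L^\infty_tL^2(r>R)$ for $R\geq 1$, and bounded in $L^\infty_tL^2(r>R)$ for every $R>0$. This has two consequences. First, $m(r)=\sup_t|g(t,r)|$ is bounded away from $r=0$. Second, $g_t\mp g_r$ tends to zero along a sequence $s\to\infty$ on each line $s\mapsto(t\pm(s-r),s)$.

We integrate \eqref{char} along these lines. The contribution of $G$ is at most
\[
 \int_\R\int_r^\infty|\theta(t\pm(s-r)-\tau)|\;s^{\frac{d-1}2}\Big|\int F_n(\tau,s\omega)\Theta\,d\omega\Big|\,ds\,d\tau .
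\]
Split the domain into strips on which the argument of $\theta$ lies in a unit interval. On each strip apply Cauchy--Schwarz in $s$ and \eqref{cover}. The total is $\lesssim(1+r^{-1})N_{F_n}(r/2)$. Adding the two signs and using $g=\theta_1*_tg_t$, we obtain
\[
 m(r)\lesssim(1+r^{-1})N_{F_n}(r/2)+\int_r^\infty s^{-2}m(s)\,ds .
\]
Gronwall's inequality gives $m\le C(r)N_{F_n}(r/2)$ on $[r,\infty)$, and this tends to zero. Hence $\theta*_tw=0$ for all such $\theta$. A bounded function of $t$ with spectrum in $\{0\}$ is constant, so $w=Q(x)$ with $Q$ harmonic.

\emph{Step 2: strong convergence.} By scaling it suffices to work near a point $x_0$ with $|x_0|=1$. We claim that
\begin{equation}\label{pair}
 \langle\vec w_n(0),h_n\rangle_H\to0\quad\hbox{if }h_n\rightharpoonup0\hbox{ in }H\hbox{ and }\operatorname{supp}h_n\subset\overline B(x_0,\tfrac1{10}).
\end{equation}
Taking $h_n=\zeta^2(\vec w_n(0)-(Q,0))$ with $\zeta\in C_c^\infty(B(x_0,\frac1{10}))$ and using Rellich's theorem then gives $\|\zeta(\vec w_n(0)-(Q,0))\|_H\to0$, as required.

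Choose $b\in C^\infty(\mathbb S^{d-1})$ with $b(\omega)+b(-\omega)=1$ and $b(\omega)=0$ for $\omega\cdot x_0\le-\frac12$. Write the free wave with data $h_n$ as $\sum_\pm e^{\pm it|\nabla|}\alpha_\pm$, and apply the Fourier multiplier $b(\mp\xi/|\xi|)$ to $\alpha_\pm$. The data of the resulting wave are smooth outside $\overline B(x_0,\frac1{10})$. Multiply them by a fixed cut-off supported in $B(x_0,\frac15)$ and equal to $1$ near $\overline B(x_0,\frac1{10})$, and call the result $h_n^+$. The same construction with $b(-\omega)$ gives $h_n^-=h_n-h_n^+$. We prove \eqref{pair} for $h_n^+$ using $t\ge0$. The proof for $h_n^-$ is the same with $t\le0$.

Let $\psi_n$ be the free wave with data $h_n^+$. Its singularities lie on the rays $y+t\omega$ with $|y-x_0|\le\frac1{10}$ and $\omega\cdot x_0\ge-\frac12$. For $t\ge0$ these rays stay in $|x|\ge\frac{\sqrt3}2-\frac1{10}$. So $\psi_n$ is smooth on a fixed neighbourhood of $\{t\ge0,\ |x|\le\frac12\}$. By the closed graph theorem, the linear map $h_n\mapsto\psi_n$ is continuous into $C^\infty$ of that neighbourhood. Since $h_n\rightharpoonup0$, it follows that $\psi_n\to0$ there, locally uniformly with all derivatives.

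In the region $t-|x|\ge2$ we have
\begin{equation}\label{kern}
 \psi_n(t,x)=\int\big(\partial_tK(t,x-y)\,h_{n,0}^+(y)+K(t,x-y)\,h_{n,1}^+(y)\big)dy,
\end{equation}
where $K(t,x)=c_d(t^2-|x|^2)^{-(d-1)/2}$ and $c_d=0$ for odd $d$. So $\psi_n\to0$ with all derivatives on compact subsets of this region too.

Let $\eta$ be smooth with $\eta=1$ on $(-\infty,2]$ and $\eta=0$ on $[3,\infty)$. Put $r=|x|$ and
\[
 \tilde\psi_n=\eta(t-r)\,(1-\chi(4x))\,\psi_n,\qquad t\ge0 .
\]
This function has data $h_n^+$ and is supported in $S=\{\max(\frac14,t-3)\le r\le t+2\}$. We claim that
\begin{equation}\label{err}
 \|\Box\tilde\psi_n(t)\|_{L^2}\le\eps_n(1+t)^{-2}\quad\hbox{with }\eps_n\to0 .
\end{equation}
For $t\le4$ this follows from the two convergence statements above. For $t\ge4$,
\[
 \Box\tilde\psi_n=2\eta'(t-r)\,r^{-\frac{d-1}2}(\partial_t+\partial_r)\big(r^{\frac{d-1}2}\psi_n\big).
\]
If $x=r\omega$, $s=t-r\in[2,3]$ and $|y|\le\frac65$, then
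\[
 r^{-1}(t^2-|x-y|^2)=2(s+\omega\cdot y)+r^{-1}(s^2-|y|^2)\ge\tfrac85 .
\]
Thus $r^{(d-1)/2}$ times either kernel in \eqref{kern} is a smooth function of $(s,\omega,y,1/r)$ on a compact set. The operator $\partial_t+\partial_r$ is the $r$-derivative at fixed $s$, so it produces $r^{-2}$ times another such function. Since $h_n^+\rightharpoonup0$, the integrals of $h_n^+$ against these functions tend to zero uniformly. This proves \eqref{err}.

By \eqref{err}, $\tilde\psi_n$ has uniformly bounded energy. Therefore $|\langle\vec w_n(t),\vec{\tilde\psi}_n(t)\rangle_H|\lesssim A_{w_n}(t-3)\to0$ as $t\to\infty$, and the energy identity gives
\[
 \langle\vec w_n(0),h_n^+\rangle_H=-\int_0^\infty\!\!\int\big(F_n\,\partial_t\tilde\psi_n+\partial_tw_n\,\Box\tilde\psi_n\big)dx\,dt .
\]
Each time slice of $S$ meets a bounded number of dyadic annuli. By \eqref{cover} and \eqref{err}, the right side is $O\big(N_{F_n}(\frac18)+\eps_n\bar a_{w_n}(\frac14)\big)$, which tends to zero.
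\end{proof}

Call $\sigma\ge0$ \emph{non-resonant} if $\sigma-\frac{d-2}2\notin\{0,1,2,\dots\}$. The harmonic functions $r^l\Theta$ and $r^{2-d-l}\Theta$, with $\Theta$ of degree $l$, have $a(R)=cR^{\pm(l+\frac{d-2}2)}$. Expanding in spherical harmonics, we see that
\begin{equation}\label{liou}
 \hbox{if }Q\hbox{ is harmonic in }\R^d\setminus\{0\}\hbox{ and }\sup_{R>0}R^\sigma a_Q(R)<\infty\hbox{ with }\sigma\hbox{ non-resonant, then }Q=0 .
\end{equation}

\subsection{A Weighted Estimate for Time Differences}

Let $D_hz(t)=z(t+h)-z(t)$, and define
\[
 \|w\|_{X_\sigma}=\sup_{R\ge-1}(2+R)^\sigma\big(A_w(R)+B_w(R)\big),\qquad\|F\|_{Z_\sigma}=\sup_{R\ge-1}(2+R)^\sigma N_F(R).
\]
The cone $\Gamma(t_0,-1)$ contains the slab $|t-t_0|<1$, so these norms also control the region near $x=0$.

\begin{proposition}\label{weight}
Let $\sigma>0$ be non-resonant, and let $w=D_hz$ with $z$ localized. If $\|\Box w\|_{Z_\sigma}<\infty$, then $\|w\|_{X_\sigma}\le C_\sigma\|\Box w\|_{Z_\sigma}$, where $C_\sigma$ does not depend on $h$ or $z$.
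\end{proposition}
\begin{proof}
\emph{Step 1.} For every localized $v$,
\begin{equation}\label{apriori}
 \sup_{R>0}R^\sigma a_v(R)\le C\sup_{R>0}R^\sigma N_{\Box v}(R),\quad\hbox{provided the left side is finite.}
\end{equation}
Otherwise there are $v_n$ for which the supremum on the left is $1$ and the one on the right tends to $0$. After a rescaling and a time translation, $\|\vec v_n(0)\|_{H(1<|x|<2)}\ge\frac12$. Lemma \ref{comp} yields $Q\ne0$ with $a_Q(R)\le R^{-\sigma}$, contrary to \eqref{liou}.

\emph{Step 2.} Let $\hat\theta\in C_c^\infty(\R)$ be even and equal to $1$ near $0$. Put $\theta_T=T^{-1}\theta(\cdot/T)$ and $v=w-\theta_T*_tw$. Then $v$ is localized, and $N_{\Box v}\le CN_{\Box w}$ uniformly in $T$. We show that the left side of \eqref{apriori} is finite for each fixed $T$.

If it is not, then $M_n=\sup_R\min(R,n)^\sigma a_v(R)\to\infty$. Choose $R_n$ and $t_n$ such that $\alpha_n=\|\vec v(t_n)\|_{H(R_n<|x|<2R_n)}$ satisfies $\min(R_n,n)^\sigma\alpha_n\ge M_n/2$. Since $a_v$ is bounded, $R_n\to\infty$. The functions
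\[
 v_n=\alpha_n^{-1}R_n^{\frac{d-2}2}v(t_n+R_nt,R_nx)
\]
satisfy $a_{v_n}(r)\le2\max(1,r^{-\sigma})$ and $N_{\Box v_n}(r)\lesssim r^{-\sigma}/M_n$. Also $\|\vec v_n(0)\|_{H(1<|x|<2)}=1$, so Lemma \ref{comp} yields a limit $Q\ne0$. But the temporal spectrum of $v_n$ avoids $[-cR_n/T,cR_n/T]$. Hence $\theta*_tv_n=0$ for large $n$, and $Q=\theta*_tQ=0$. This is a contradiction.

\emph{Step 3.} As $T\to\infty$,
\[
 \|\theta_T*_t\vec w\|_{L^\infty H}\le\|D_h\theta_T\|_{L^1}\|\vec z\|_{L^\infty H}\to0 .
\]
We apply \eqref{apriori} to $v$, let $T\to\infty$, and sum over dyadic annuli. This gives $A_w(R)\lesssim R^{-\sigma}\|\Box w\|_{Z_\sigma}$ for $R>0$.

The same bound holds for $w(t,x+e)$ with $|e|=1$, because translation by $e$ maps $\Gamma(t_0,R)$ into $\Gamma(t_0,R-1)$. The two bounds with $R=\frac12$ give $\|\vec w\|_{L^\infty H}\lesssim\|\Box w\|_{Z_\sigma}$. Finally, $B_w(R)$ is estimated by \eqref{strext} for $R\ge0$. For $-1\le R<0$ we also use \eqref{str}, since $\Gamma(t_0,-1)$ is covered by the slab $|t-t_0|\le1$ and the cones $\Gamma(t_0\pm1,0)$.
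\end{proof}

\subsection{Decay and Regularity of Compact Solutions}

Let $u$ be as in Theorem \ref{rigid} and put $F=\phi f(u)$. By (L4) and compactness, $u$ is global and localized. By (L2),
\begin{equation}\label{small}
 B_u(R)\lesssim A_u(R),\qquad N_F(R)\lesssim A_u(R)^p\qquad\hbox{for large }R .
\end{equation}
By (L3) and (L4), the translates $u(\cdot+t_0)$ are pre-compact in $Y([-T,T])$ for each $T$. The part $\pm t>T$ of $\Gamma(0,-1)$ lies in $\Gamma(\pm T,T-1)$, where \eqref{small} applies. Hence
\begin{equation}\label{precY}
 \{u(\cdot+t_0):t_0\in\R\}\hbox{ is pre-compact in }Y(\Gamma(0,-1)).
\end{equation}

\begin{lemma}\label{first}
There is $\kappa\in(0,1]$ such that $u\in X_\kappa$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{lin}
 N_F(R)\le o(1)\,\bar a_u(R/2)\qquad\hbox{as }R\to\infty .
\end{equation}

\emph{The case $d=3,5$.} In odd dimensions a free wave keeps at least half of its energy in $\{|x|>|t|\}$ for all $t\ge0$ or for all $t\le0$ \cite[Proposition 2.7]{DKM1}. The energy of $z=(1-\chi(x/R))u$ in $\{|x|>|t-t_0|\}$ tends to zero as $t\to\pm\infty$. Comparing $z$ on $\Gamma(t_0,0)$ with the free wave that has the same data at $t_0$, we get
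\[
 \|\vec z(t_0)\|_H\lesssim\|\Box z\|_{L^1L^2(\Gamma(t_0,0))}\lesssim a_u(R)+N_F(R/2).
\]
Here we used \eqref{cover}, and the fact that the terms with derivatives of $\chi$ are supported in $|t-t_0|<|x|\le2R$. Therefore $A_u(R/2)\lesssim\bar a_u(R/2)+A_u(R/2)^p$. For large $R$ the last term can be absorbed, and \eqref{lin} follows from \eqref{small}.

\emph{The case $d=4$.} Take $t_0=0$. On the part of $\Gamma(0,R)$ where $|x|\le4|t|$, each time slice lies in two dyadic annuli of radius at least $R$. The $L^\infty L^4$ norm of $u$ there is thus $\lesssim\bar a_u(R)$. By (L2) its $L^2L^8$ norm is $\lesssim A_u(R)$. So this part contributes $O(\bar a_u(R)A_u(R)^2)$ to $\|u^3\|_{L^1L^2}$.

The rest of $\Gamma(0,R)$ is covered by the sets $\{\rho<|x|\le2\rho,\ |t|<\rho/2\}$ with $\rho=2^jR$, $j\ge0$. By (L2), the $Y$ norm of $u$ on such a set is $\lesssim e_j:=\|\vec u(0)\|_{H(\rho/2<|x|<4\rho)}$. Since $\sum e_j^3\lesssim\bar a_u(R/2)A_u(R/2)^2$, we obtain \eqref{lin}.

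Next we claim that for some $n\ge2$ we have $\bar a_u(nR)\le\frac12\bar a_u(R)$ for all $R\ge n$. Otherwise there are $R_n\ge n$, $\rho_n\ge nR_n$ and $t_n$ with
\[
 \alpha_n:=\|\vec u(t_n)\|_{H(\rho_n<|x|<2\rho_n)}>\tfrac12\bar a_u(R_n).
\]
The functions $w_n=\alpha_n^{-1}\rho_n^{(d-2)/2}u(t_n+\rho_nt,\rho_nx)$ satisfy $\bar a_{w_n}(1/n)\le2$. By \eqref{lin}, $N_{\Box w_n}(r)\to0$ for each $r>0$. Lemma \ref{comp} gives $Q\ne0$ with $a_Q\le2$, which contradicts \eqref{liou} with $\sigma=0$.

The claim gives $\bar a_u(R)\lesssim R^{-\kappa}$ for some $\kappa\in(0,1]$, and summation gives the same bound for $A_u$. The bound for $B_u$ follows from \eqref{small} and \eqref{precY}.
\end{proof}

\begin{lemma}\label{rapid}
For all $h$ and $\sigma$ we have $D_hu\in X_\sigma$. Moreover $|u(t,x)|\lesssim\langle x\rangle^{-\frac{d-2}2-\kappa}$ almost everywhere.
\end{lemma}
\begin{proof}
\emph{Step 1: rapid decay.} Let $U=|u|+|u(\cdot+h)|+|u(\cdot+2h)|$, so that $|\Box D_hu|\lesssim U^{p-1}|D_hu|$. By H\"older's inequality,
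\[
 N_{U^{p-1}w}(R)\lesssim B_u(R)^{p-1}B_w(R).
\]
Since $p-1\ge1$, Lemma \ref{first} shows that $D_hu\in X_\sigma$ implies $\Box D_hu\in Z_{\sigma+\kappa}$. Proposition \ref{weight} then gives $D_hu\in X_{\sigma'}$ for all $\sigma'<\sigma+\kappa$. Starting from $\sigma=\kappa$ and iterating proves the first assertion.

\emph{Step 2: two time derivatives.} Fix the non-resonant value $\sigma=13/4$. For every $\eps>0$ we have, uniformly in $h$,
\begin{equation}\label{absorb}
 \|U^{p-1}w\|_{Z_\sigma}\le\eps\|w\|_{X_\sigma}+C_\eps\|w\|_{L^\infty L^2}.
\end{equation}
To see this, split each translate of $u$ into its part on $\{|x|\le M,\ |u|\le M\}$ and the rest. By \eqref{precY}, the rest has uniformly small norm in $Y(\Gamma(t_0,-1))$ when $M$ is large, which gives the first term. The bounded part vanishes on $\Gamma(t_0,R)$ unless $R\le M$ and $|t-t_0|\le M+1$, which gives the second term.

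Now $\|D_hu\|_{L^\infty L^2}\le|h|\,\|u_t\|_{L^\infty L^2}$, and $\|D_hu\|_{X_\sigma}$ is finite. So Proposition \ref{weight} and \eqref{absorb} give $\|D_hu\|_{X_\sigma}\lesssim|h|$. In particular
\[
 \|D_h^2u\|_{L^\infty L^2}\le|h|\,\|D_hu_t\|_{L^\infty L^2}\lesssim h^2 .
\]
As $p>2$, we have
\[
 |\Box D_h^2u|\lesssim U^{p-1}|D_h^2u|+U^{p-2}|D_hu|^2 ,
\]
and the last term is $O(h^2)$ in $Z_\sigma$ by H\"older's inequality. The same absorption gives $\|D_h^2u\|_{X_\sigma}\lesssim h^2$. Letting $h\to0$, we obtain for $R\ge-1$
\begin{equation}\label{reg}
 B_{u_t}(R)+\|u_{tt}\|_{L^\infty L^{2^*}(|x|>R)}\lesssim(2+R)^{-13/4}.
\end{equation}

\emph{Step 3: the pointwise bound.} Given $(t_0,x_0)$, let $R=\max(1,|x_0|/4)$ and
\[
 v(t,y)=R^{\frac{d-2}2}u(t_0+Rt,x_0+Ry),\qquad|t|<1,\ |y|<1 .
\]
By Lemma \ref{first} and \eqref{reg}, on this cylinder
\[
 \|v\|_Y+\|v_t\|_Y+\|v\|_{L^\infty L^{2^*}}+\|v_{tt}\|_{L^\infty L^{2^*}}\lesssim R^{-\kappa}.
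\]
The first two terms bound $v$ in $L^\infty L^{2p}$. So for almost every $t$ we have $\Delta v+bv=v_{tt}$, where $b=\tilde\phi|v|^{p-1}$ is uniformly bounded in $L^{(d+2)/2}$ and $\tilde\phi$ is the rescaled coefficient. Both $\frac{d+2}2$ and $2^*$ exceed $\frac d2$. The De Giorgi--Moser estimate \cite[Theorem 4.1]{HL} therefore gives
\[
 \|v(t)\|_{L^\infty(|y|<1/2)}\lesssim\|v(t)\|_{L^2}+\|v_{tt}(t)\|_{L^{2^*}}\lesssim R^{-\kappa}.\qedhere
\]
\end{proof}

\subsection{Unique Continuation}

\begin{lemma}\label{carl}
Let $0<\kappa\le1$. Suppose that $w\in X_\sigma$ for all $\sigma$ and that $|\Box w|\le C\langle x\rangle^{-2-\kappa}|w|$. Then $w=0$ in $\Gamma=\{|x|>|t|\}$.
\end{lemma}
\begin{proof}
On $\Gamma$ put $\rho=e^s=(|x|^2-t^2)^{1/2}$ and $\Sigma=\{\rho=1\}$. Then $\Gamma\simeq\R_s\times\Sigma$, and
\[
 dx\,dt=\rho^{d+1}ds\,d\Sigma,\qquad-\rho^2\Box=\partial_s^2+(d-1)\partial_s+L_\Sigma .
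\]
Here $L_\Sigma$ is the wave operator of $\Sigma$, which is symmetric and independent of $s$. For $\tau\ge4$ let
\[
 \Phi(s)=2\tau s+\frac\tau\kappa\log\cosh\kappa s,\qquad m=\rho^{-1}e^{\Phi}\le\rho^{\tau-1}+\rho^{3\tau-1}.
\]
Then $\Phi'\ge\tau$, $\Phi''=\tau\kappa\sech^2\kappa s$ and $|\Phi''''|\le4\Phi''$.

For $g\in C_c^\infty(\Gamma)$ put $z=e^\Phi\rho^{(d-1)/2}g$. Then $-e^\Phi\rho^{(d-1)/2}\rho^2\Box g=P_1z+P_2z$, where
\[
 P_1=\partial_s^2+\Phi'^2+L_\Sigma-\frac{(d-1)^2}4,\qquad P_2=-2\Phi'\partial_s-\Phi'' .
\]
The operator $P_2$ is antisymmetric in $L^2(ds\,d\Sigma)$ and commutes with $L_\Sigma$. Integrating by parts,
\[
 \|P_1z+P_2z\|^2\ge2\langle P_1z,P_2z\rangle=\int4\Phi''z_s^2+\big(4\Phi'^2\Phi''-\Phi''''\big)z^2\ge3\tau^2\int\Phi''z^2 .
\]
In the original variables,
\begin{equation}\label{carleq}
 3\kappa\tau^3\int_\Gamma m^2\sech^2(\kappa s)\,g^2\,dx\,dt\le\int_\Gamma m^2\rho^4|\Box g|^2\,dx\,dt .
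\end{equation}

By mollification, \eqref{carleq} applies to $g=\chi(x/M)(1-\chi(\rho^2/\eps))w$. For fixed $M$, the terms containing derivatives of the second cut-off are $O(\eps^{-2})(|w|+|\nabla_{t,x}w|)$. They are supported where $m\rho^2\lesssim\eps^{(\tau+1)/2}$, so they disappear as $\eps\to0$. The terms containing derivatives of $\chi(x/M)$ then disappear as $M\to\infty$. Indeed $\rho,|t|\le|x|$ in $\Gamma$, and $A_w$ decays faster than any power.

Thus \eqref{carleq} holds for $g=w$, and both sides are finite. Finally,
\[
 \rho^2\langle x\rangle^{-2-\kappa}\le e^{-\kappa|s|}\le\sech\kappa s .
\]
For large $\tau$ the right side of \eqref{carleq} is therefore at most half of the left side. Hence $w=0$ in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemma \ref{rapid}, $w=D_hu$ satisfies the hypotheses of Lemma \ref{carl}, because $(p-1)(\frac{d-2}2+\kappa)\ge2+\kappa$. So $w$ vanishes in $\{|x|>|t|\}$, and by continuity $w(0)=0$. This says that $u(h)=u(0)$ for every $h$.
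\end{proof}

\subsection{Nonexistence of a Critical Element}

\begin{proof}[Proof of scattering in Theorem \ref{foc}]
If scattering failed, Proposition \ref{crit} and Theorem \ref{rigid} would give a stationary solution $Q$ with $0<\|\nabla Q\|_{L^2}<\|\nabla W\|_{L^2}$. The sharp Sobolev inequality would then give the contradiction
\[
 \|\nabla Q\|_{L^2}^2=\int\phi|Q|^{2^*}\le\Big(\frac{\|\nabla Q\|_{L^2}}{\|\nabla W\|_{L^2}}\Big)^{2^*-2}\|\nabla Q\|_{L^2}^2<\|\nabla Q\|_{L^2}^2 .
\]
Suppose next that the $Y(\R)$ norms are unbounded along a sequence of solutions in $\cK^-$ with energy at most $E<E_*$. After time translations, Lemma \ref{PS} gives a subsequence of data converging to a point of $\cK^-$. The solution from that point scatters, which contradicts (L3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{defoc}]
The function $\eps u$ solves (CP1) with the coefficient $\eps^{1-p}\phi\le0$, and its energy is $\eps^2E_\phi(\vec u)$. Also $\|\nabla u_0\|_{L^2}^2\le2E_\phi(\vec u)$. Given a bound on $E_\phi(\vec u)$, choose $\eps$ so that $\eps^2E_\phi(\vec u)\le E_*/2$ and apply Theorem \ref{foc}(i).
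\end{proof}

\section{Finite Time Blow-up}

Let $\phi\in L^\infty$ with $\phi\le1$ and $\phi\not\equiv1$. Let $u$ be a solution in $\cK^+$, and suppose that $T_+=\infty$. We derive a contradiction; the negative direction follows by time reversal. Write $\delta(t)=\delta(\vec u(t))$ and $\mu(t)=\mu(\vec u(t))$.

For a Lipschitz cut-off $\psi(t,x)$ with compact spatial support,
\begin{equation}\label{vir}
 \frac d{dt}\int\psi uu_t=\int\psi\big(u_t^2-|\nabla u|^2+\phi|u|^{2^*}\big)+\int u\,(\psi_tu_t-\nabla\psi\cdot\nabla u).
\end{equation}
Since $E_\phi\le E_*$ and $(p+1)E_*=\frac{p-1}2\|\nabla W\|_{L^2}^2$, we also have
\begin{equation}\label{pos}
 \int\big(u_t^2-|\nabla u|^2+\phi|u|^{2^*}\big)\ge\frac{p+3}2\|u_t\|_{L^2}^2+\frac{p-1}2\delta(t).
\end{equation}

\paragraph{Step 1: the solution approaches $\cW$} Suppose that $\inf_{t\ge0}\delta(t)>0$. For large $R$ let $y(t)=\int\psi u^2$ with $\psi=\chi(x/2R)$. By (L2), $\sup_{0\le t\le R}\|\vec u(t)\|_{H(|x|>2R)}\to0$ as $R\to\infty$. So \eqref{vir} and \eqref{pos} give a constant $c>0$, independent of $R$, such that on $[0,R]$
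\[
 y''\ge c+(p+3)\int\psi u_t^2,\qquad\hbox{and hence}\qquad yy''\ge\frac{p+3}4\,y'^2 .
\]
By Hardy's inequality and dominated convergence, $y(0)=o(R^2)$, and so $y'(0)=o(R)$.

Fix a small $\eta>0$ and let $t'$ be the first time at which $y'=\eta R$. For large $R$ we have $t'\le2\eta R/c$ and $y(t')\le3\eta^2R^2/c$. The function $y^{-(p-1)/4}$ is positive and concave on $[t',R]$, so
\[
 R-t'\le\frac4{p-1}\,\frac{y(t')}{y'(t')}\le\frac{12\eta R}{(p-1)c}.
\]
This is false for small $\eta$. Thus $\inf_{t\ge0}\delta(t)=0$, and Lemma \ref{var}(b) gives $\liminf_{t\to\infty}\mu(t)=0$.

\paragraph{Step 2: it cannot stay near $\cW$} If $\mu\le\delta_0$ for all large $t$, then by Lemma \ref{mod}(a) the parameters remain in a compact set. This contradicts Step 1 and \eqref{div}. So for every small $\eps>0$ there are times $t_1<t_2$ with
\[
 \mu(t_1)=\mu(t_2)=\eps,\qquad\mu\ge\eps\ \hbox{ on }[t_1,t_2],\qquad\max_{[t_1,t_2]}\mu>\delta_0 .
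\]
Let $(\lambda_i,x_i)$ be the parameters at $t_i$. Applying Lemma \ref{mod}(b) at both ends of the interval gives
\begin{equation}\label{low}
 \int_{t_1}^{t_2}\min(1,\mu)\,dt\gtrsim\delta_0(\lambda_1+\lambda_2).
\end{equation}

\paragraph{Step 3: it cannot return} Put $M=\eps^{-3/2}$ and
\[
 \psi=\psi_1\psi_2,\qquad\psi_i=\chi\Big(\frac{x-x_i}{M\lambda_i+|t-t_i|}\Big),\qquad I(t)=\int\psi uu_t\,dx .
\]
With the Hardy weight centered at $x_i$, the norm of $\vec u(t_i)$ in $\{|x-x_i|>M\lambda_i\}$ is $\lesssim\eps+M^{-1/2}\lesssim\eps^{3/4}$. By (L2), the same bound holds for $\vec u(t)$ in $\{|x-x_i|>M\lambda_i+|t-t_i|\}$. Both $1-\psi_i$ and $\nabla_{t,x}\psi_i$ vanish outside that region, and $|\nabla_{t,x}\psi_i|\lesssim|x-x_i|^{-1}$. So \eqref{vir}, \eqref{pos} and Lemma \ref{var}(b) give, for small $\eps$,
\[
 I'(t)\ge c\min(1,\mu(t))-C\eps^{3/2}\ge\frac c2\min(1,\mu(t))\qquad\hbox{on }[t_1,t_2].
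\]
On the other hand, $\|W\|_{L^2(|x|<2M)}\lesssim M^{1/2}$. With Hardy's inequality this gives
\[
 |I(t_i)|\le\|u_t(t_i)\|_{L^2}\,\|u(t_i)\|_{L^2(|x-x_i|<2M\lambda_i)}\lesssim\eps\lambda_i\big(M^{1/2}+\eps M\big)\lesssim\eps^{1/4}\lambda_i .
\]
Integrating the bound on $I'$ and using \eqref{low}, we find $\delta_0\lesssim\eps^{1/4}$. This is false for small $\eps$, and the proof of Theorem \ref{foc} is complete. \qed

\section{Application to a Shifted Wave Equation on $\Hm^3$}

Consider radial solutions of
\begin{equation}\label{hyp}
 \partial_t^2v-(\Delta_{\Hm^3}+1)v=|v|^4v
\end{equation}
with data $(v_0,v_1)\in H^{0,1}\times L^2(\Hm^3)$, where $\|v_0\|_{H^{0,1}}=\|(-\Delta_{\Hm^3}-1)^{1/2}v_0\|_{L^2}$. By \cite[Section 7]{Shen}, the map $v\mapsto u=\frac{\sinh r}rv$ is an isometry between the radial energy spaces of $\Hm^3$ and $\R^3$, and it intertwines the linear flows. It takes \eqref{hyp} to (CP1) with $\phi=(|x|/\sinh|x|)^4$, preserving the lifespan and the energy. Theorem \ref{foc} therefore extends \cite[Theorem 7.2]{Shen} to the threshold energy.

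\begin{corollary}
Let $(v_0,v_1)$ be radial, with
\[
 \tfrac12\|v_0\|_{H^{0,1}}^2+\tfrac12\|v_1\|_{L^2}^2-\tfrac16\|v_0\|_{L^6}^6\le E_* .
\]
Then either $\|v_0\|_{H^{0,1}}<\|\nabla W\|_{L^2(\R^3)}$ and the solution of \eqref{hyp} scatters in both directions, or $\|v_0\|_{H^{0,1}}>\|\nabla W\|_{L^2(\R^3)}$ and it blows up in finite time in both directions.
\end{corollary}

\end{document}
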